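# The Fefferman–Stein inequality for Hausdorff content: all admissible weights, and the optimal growth in $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Claros proved an unweighted Fefferman–Stein inequality for the $\beta$-dimensional sharp maximal function. For $0<\beta\le d$ and $1<p<\infty$, we characterize the weighted Hausdorff contents of dimension at least $\beta$, and the Borel measures, for which this inequality holds. The case of $\beta=d$ and measures $w\,dx$ is the Fefferman–Stein form of Muckenhoupt's $C_p$ conjecture, recently proved by Lerner and Ombrosi. In the unweighted case we also obtain the optimal growth of the constant in $p$, with no a priori assumption on the function.

## 1. Introduction

Cubes are half-open with sides parallel to the axes. For $0<\gamma\le d$ put
$$H^\gamma(E)=\inf\Big\{\sum_i\ell(Q_i)^\gamma:E\subset\bigcup_iQ_i\Big\},\qquad \int h\,dH^\gamma=\int_0^\infty H^\gamma(\{h>t\})\,dt .$$
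Fix $0<\beta\le d$, and write $H=H^\beta$ and $[Q]=\ell(Q)^\beta=H(Q)$. For an arbitrary, possibly non-measurable, $f:\mathbb R^d\to\mathbb R$, let
$$Mf(x)=\sup_{Q\ni x}\frac1{[Q]}\int_Q|f|\,dH,\qquad M^\#f(x)=\sup_{Q\ni x}\inf_{c\in\mathbb R}\frac1{[Q]}\int_Q|f-c|\,dH .$$
Using balls instead of cubes changes these objects only by constant factors.

We say that $f$ *vanishes at infinity* if $H(\{|f|>t\}\cap B(0,r))=o(r^\beta)$ as $r\to\infty$, for every $t>0$.

### Known results

Chen and Claros [2, Theorem 1.2] proved
$$\|Mf\|_{L^p(H)}\le C\|M^\#f\|_{L^p(H)}\tag{1}$$
for $p>p_0$, and its weak-type analogue for $p\ge p_0$. They assume that $\sup_{0<t\le N}t^{p_0}H(\{Mf>t\})<\infty$ for all $N$. This forces $f$ to vanish at infinity, since otherwise $\inf Mf>0$. Their proof gives a constant exponential in $p$.

John–Nirenberg inequalities for contents are proved in [3, 1]. Huang, Zhang and Zhuo [4] characterized the weights for which $M$ is bounded on weighted Choquet spaces.

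For $\beta=d$ and measures $w\,dx$, Yabuta [11] showed that Muckenhoupt's condition $C_p$ [7] is necessary for the weighted Fefferman–Stein inequality, and that $C_{p+\varepsilon}$ is sufficient. Lerner and Ombrosi [6, Theorem 1.1 and Remark 8.1] proved in 2026 that $C_p$ is sufficient.

### New results

Let $\mathcal I$ be either of the following functionals on nonnegative functions:

- **(a)** $\mathcal I(h)=\int hw\,dH^\gamma$, where $\beta\le\gamma\le d$ and $w\ge0$ is arbitrary;
- **(b)** $\mathcal I(h)=\int h\,d\mu$ (upper integral), where $\mu$ is a Borel measure.

With distances taken in the maximum norm, put
$$\nu(E)=\mathcal I(1_E),\qquad \psi_Q(x)=\Big(1+\frac{\operatorname{dist}(x,Q)}{\ell(Q)}\Big)^{-\beta}\approx M1_Q(x),\qquad T(Q)=\mathcal I(\psi_Q^p).$$
We assume that $0<T(Q)<\infty$ for one, and hence every, cube. This excludes only trivial cases. If $T=0$ then $\mathcal I=0$, and if $T=\infty$ then $\mathcal I((M^\#f)^p)=\infty$ unless $M^\#f\equiv0$.

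**Theorem A.** *Let $0<\beta\le d$ and $1<p<\infty$. The following are equivalent.*

**(i)** *There are $B,\delta>0$ such that, for all cubes $Q$ and all $E\subset Q$,*
$$\nu(E)\le B\Big(\frac{H(E)}{[Q]}\Big)^{\delta}\,T(Q).$$

**(ii)** *There is $C$ with the following property. For every $f$ with $\mathcal I((M^\#f)^p)<\infty$ there is $c_f\in\mathbb R$, equal to $0$ if $f$ vanishes at infinity, such that*
$$\mathcal I(|f-c_f|^p)+\mathcal I\big((M(f-c_f))^p\big)\le C\,\mathcal I\big((M^\#f)^p\big).$$

**(iii)** *There is $C$ such that, for all bounded compactly supported Borel $f$ and all $t>0$,*
$$t^p\,\nu(\{\min(|f|,Mf)>t\})\le C\,\mathcal I\big((M^\#f)^p\big).$$

*Under* (i), *the constant in* (ii) *depends only on $d,\beta,p,B,\delta$. The equivalence fails in general for $p=1$.*

The choice $w=1$, $\gamma=\beta$ gives (1). The choice $\beta=d$, $d\mu=w\,dx$ gives the characterization of Yabuta and Lerner–Ombrosi. To our knowledge, no characterization was known for any $\beta<d$.

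No doubling, positivity or absolute continuity is assumed. For example, since $H^\gamma(E)\le H(E)^{\gamma/\beta}$, the theorem applies when $w$ is the indicator of a half-space and $\gamma<\beta p$. It also applies to surface measure on a $k$-plane with $\beta\le k<\beta p$.

For the second result, fix $s=2^{-3d-2}$ and define a content version of the John–Strömberg local sharp function [10]:
$$\omega(Q)=\inf\big\{\lambda\ge0:\ H(\{x\in Q:|f-c|>\lambda\})\le s[Q]\text{ for some }c\big\},\qquad M^\#_{\rm loc}f(x)=\sup_{Q\ni x}\omega(Q).$$
By Chebyshev's inequality, $M^\#_{\rm loc}f\le s^{-1}M^\#f$.

**Theorem B.** *Let $\beta\le\gamma\le d$ and $0<p<\infty$, and let $\|\cdot\|$ be the quasi-norm of $L^p(H^\gamma)$ or $L^{p,\infty}(H^\gamma)$. There is $C=C(d,\beta)$ such that, whenever the right side is finite,*
$$\|f-c_f\|\le C^{1+1/p}(1+p)\|M^\#_{\rm loc}f\|,\qquad \|M(f-c_f)\|\le C^{1+1/p}(1+p)\|M^\#f\| .$$
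*Here $c_f\in\mathbb R$, and $c_f=0$ if $f$ vanishes at infinity. The linear growth as $p\to\infty$ is optimal. For $\gamma<\beta$ and $p\ge1$ both inequalities fail, with any constant.*

The case $\gamma=\beta$ contains all of [2, Theorem 1.2]. Theorem B is classical for $\beta=d$.

### Method

The main step is the embedding in Section 5. It shares three ideas with [6]: mixing an average with a maximal average, treating cubes of rapid growth separately, and absorbing over several lattices.

The telescoping and entropy arguments of [6] use additivity of the weight and of $[Q]$ over the children of a cube. Neither is available here. We replace those arguments by Lemma 7, which holds for every weight and rests on a greedy selection of cubes.

## 2. Preliminaries

In Sections 2–4, implied constants depend only on $d$, $\beta$ and the Carleson constants involved. Later they may also depend on $p$ and on the constants in the hypothesis being used.

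A *lattice* is one of the $2^d$ dyadic systems
$$\{2^{-k}([0,1)^d+m+(-1)^kt):k\in\mathbb Z,\ m\in\mathbb Z^d\},\qquad t\in\{-\tfrac13,\tfrac13\}^d .$$
Every cube $Q$ lies in a lattice cube of side at most $6\ell(Q)$. In each lattice, every bounded set lies in a cube containing $0$. We write $R^{(m)}$ for the $m$-th ancestor of $R$.

Let $H^\gamma_{\mathcal D}$ be the content defined using only covers from the lattice $\mathcal D$, and put $H_{\mathcal D}=H^\beta_{\mathcal D}$. Then $H^\gamma\le H^\gamma_{\mathcal D}\le4^dH^\gamma$. We use the known inequality [1, Section 2]
$$\int\sum_nh_n\,dH^\gamma_{\mathcal D}\le\sum_n\int h_n\,dH^\gamma_{\mathcal D}\qquad(h_n\ge0).$$
Thus $\mathcal I$ is monotone, positively homogeneous, and satisfies
$$\mathcal I\Big(\sum_nh_n\Big)\le 4^d\sum_n\mathcal I(h_n).\tag{2}$$

A family $S\subset\mathcal D$ is *$\Lambda$-Carleson*, where $\Lambda\ge1$, if
$$\sum_{Q\in S,\ Q\subseteq R}[Q]\le\Lambda[R]\qquad(R\in\mathcal D).$$
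The same bound then holds for arbitrary cubes $R$, with constant $4^d\Lambda$. The condition also persists when $\beta$ is replaced by $\gamma\ge\beta$. Write $N_S=\sum_{Q\in S}1_Q$.

**Lemma 1.** *Let $S$ be $\Lambda$-Carleson. There is $c=c(\Lambda)>0$ such that, for all integers $n\ge0$ and all $a_Q\ge0$,*
$$\sum_{Q\in S}[Q]\lesssim H\Big(\bigcup S\Big),\qquad H(\{N_S>n\})\lesssim2^{-cn}H\Big(\bigcup S\Big),\tag{3}$$
$$\sum_{Q\in S}a_Q\nu(Q)\lesssim\mathcal I\Big(\sum_{Q\in S}a_Q1_Q\Big).\tag{4}$$

*Proof.* For the first inequality we may take $S$ finite. Its maximal cubes $P$ satisfy $\sum_PH(P\cap R)\le\Lambda[R]$ for all $R\in\mathcal D$. Summing over a cover of $\bigcup S$ gives $\sum_P[P]\le\Lambda H_{\mathcal D}(\bigcup S)$. Also $\sum_S[Q]\le\Lambda\sum_P[P]$.

For the second, assume $H(\bigcup S)<\infty$. Let $u_n$ be the sum of $[Q]$ over the cubes of $S$ with at least $n$ strict ancestors in $S$. The Carleson condition gives $u_n\le\Lambda(u_n-u_{n+1})$. Hence $H(\{N_S>n\})\le u_n\le(1-1/\Lambda)^nu_0$.

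Inequality (4) is trivial in case (b). In case (a), take $S$ finite and let $E_Q$ be $Q$ minus its proper subcubes in $S$. For $R\in\mathcal D$, at most one $Q\supsetneq R$ has $E_Q\cap R\ne\emptyset$. Therefore
$$\sum_QH^\gamma(E_Q\cap R)\le(\Lambda+1)\ell(R)^\gamma .$$
By covering, $\sum_QH^\gamma(E_Q\cap E)\lesssim H^\gamma(E)$ for every set $E$. Applying this to the level sets of $hw$ gives $\sum_Q\mathcal I(h1_{E_Q})\lesssim\mathcal I(h)$. For $h=\sum a_Q1_Q$, which is constant on each $E_P$, we conclude that
$$\sum_Qa_Q\nu(Q)\le\sum_Qa_Q\sum_{P\in S,\,P\subseteq Q}\nu(E_P)=\sum_P\mathcal I(h1_{E_P})\lesssim\mathcal I(h).\qquad\square$$

We have $\psi_Q^p\approx\sum_{R\supseteq Q}([Q]/[R])^p1_R$, where $R$ runs over the cubes of all lattices. A chain of cubes is Carleson, so (2) and (4) give, with constants depending also on $p$,
$$T(Q)\approx\sum_{\mathcal D}\ \sum_{R\in\mathcal D,\ R\supseteq Q}\Big(\frac{[Q]}{[R]}\Big)^p\nu(R).\tag{5}$$
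Note also that $\nu(Q)\le T(Q)$, and that $T(Q)\approx T(Q')$ for intersecting cubes of comparable size.

The next lemma collects covering facts of a known type (compare [3, 8]).

**Lemma 2.** *Let $0<\kappa<1$ and $E\subset\mathbb R^d$. Let $U$ be the union of the cubes $Q\in\mathcal D$ with $H_{\mathcal D}(E\cap Q)>\kappa[Q]$.*

1. *$H_{\mathcal D}(U)\le H_{\mathcal D}(E)/\kappa$ and $H(E\setminus U)=0$.*
2. *Suppose $E\subset P\in\mathcal D$ and $H_{\mathcal D}(E)<\kappa[P]$. Then $U$ is covered by a $1$-Carleson family $\mathcal F$ of disjoint proper subcubes of $P$ with $\sum_{\mathcal F}[Q]\le H_{\mathcal D}(E)/\kappa$. Moreover, $H_{\mathcal D}(E\cap Q)\le2^\beta\kappa[Q]$ for every $Q\in\mathcal D$ not strictly contained in a member of $\mathcal F$.*
3. *If $E_n\uparrow E\subset P\in\mathcal D$ and $H_{\mathcal D}(E_n)\le t[P]$ with $t<1$, then $H_{\mathcal D}(E)\le t[P]$.*

*Proof.* 1. Assume $H_{\mathcal D}(E)<\infty$. Let $Q_j$ be the maximal cubes in the definition of $U$, and let $\{R_i\}\subset\mathcal D$ cover $E$. If $Q_j$ lies in no $R_i$, then $\kappa[Q_j]<\sum_{R_i\subsetneq Q_j}[R_i]$. These $Q_j$, together with the $R_i$ not contained in them, cover $U$ at cost at most $\kappa^{-1}\sum[R_i]$.

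If $Z\subset E\setminus U$ is bounded, then $H_{\mathcal D}(Z\cap R)\le\kappa[R]$ for all $R\in\mathcal D$. So $H_{\mathcal D}(Z)\le\kappa H_{\mathcal D}(Z)$, and $Z$ is null.

2. Call $Q$ *full* if $H_{\mathcal D}(U\cap Q)=[Q]$, and let $\mathcal F$ consist of the maximal full cubes. They cover $U$. They are proper subcubes of $P$ because $U\subset P$ and $H_{\mathcal D}(U)<[P]$.

If $R$ is not full, nearly optimal covers of $U\cap R$ use only proper subcubes of $R$. Hence $H_{\mathcal D}(U\cap R)$ is the sum of $H_{\mathcal D}(U\cap R')$ over the children $R'$ of $R$. Iterating gives
$$\sum_{Q\in\mathcal F,\ Q\subseteq R}[Q]\le H_{\mathcal D}(U\cap R),$$
which proves both packing claims. For the last claim, the parent of $Q$ is not full, so it is not one of the cubes defining $U$.

3. Take $\kappa\in(t,1)$ and the families $\mathcal F_n$ just constructed for $E_n$. Each cube of $\mathcal F_n$ lies in a cube of $\mathcal F_{n+1}$. So any finitely many maximal cubes of $\bigcup_n\mathcal F_n$ belong to a single $\mathcal F_n$. The maximal cubes thus have total cost at most $t[P]/\kappa$, and they cover $E$ up to a null set. Let $\kappa\to1$. $\square$

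Part 1, applied in every lattice, gives
$$H(\{M1_E>t\})\lesssim H(E)/t.\tag{6}$$

The following is an ordered version of Melnikov's selection argument (see [8]).

**Lemma 3.** *Let $\mathcal L$ be a finite Carleson family in some lattice. Let $\mathcal D$ be any lattice and $z:\mathcal D\to[0,\infty)$. Suppose $L\subseteq R_L\in\mathcal D$ for each $L\in\mathcal L$. Then there is a $2$-Carleson family $S\subset\{R_L:L\in\mathcal L\}$ with*
$$\sum_{L\in\mathcal L}[L]\,z(R_L)\lesssim\sum_{R\in S}[R]\,z(R).$$

*Proof.* Examine the distinct cubes $R_L$ in order of non-increasing $z$. Accept $R$ unless there is $P\in\mathcal D$, $P\supseteq R$, such that the cubes already accepted inside $P$ have total cost at least $[P]$. The accepted family $S$ is $2$-Carleson.

Let $S_t=\{R\in S:z(R)>t\}$. Every $R_L$ with $z(R_L)>t$, accepted or not, lies in a cube $P\in\mathcal D$ with $[P]\le\sum_{R\in S_t,\,R\subseteq P}[R]$. Using (3) and the maximal such $P$, we get
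$$\sum_{z(R_L)>t}[L]\lesssim H\Big(\bigcup_{z(R_L)>t}L\Big)\le\sum_{R\in S_t}[R].$$
Integrate in $t$. $\square$

Our test functions are the analogues of those in [7, 11].

**Lemma 4.** *Let $G$ be a bounded nonempty union of cubes, let $0<\rho<1$, and put $f=\log^+(M1_G/\rho)$. Then $f$ is bounded, lower semicontinuous and compactly supported. On $G$ we have $Mf\ge f=\log(1/\rho)$, and everywhere*
$$M^\#f\lesssim\min(1,M1_G/\rho).$$

*Proof.* Only the last assertion needs proof. Fix a cube $R$ and put $m=\sup_{R'\supseteq R}H(G\cap R')/[R']$, so that $0<m\le M1_G$ on $R$.

A cube $R'$ meeting $R$ either lies in $3R$ or satisfies $R\subset3R'$. In the second case $H(G\cap R')\le3^\beta m[R']$. Applying (6) to $G\cap3R$ therefore gives
$$H(\{y\in R:M1_G(y)>tm\})\lesssim[R]/t$$
for $t\ge3^\beta$. The bound is trivial for smaller $t$.

Let $c=\log^+(m/\rho)$. On $R$ we have $f\ge c$, and $f-c>u>0$ means $M1_G>e^u\max(m,\rho)$. Integrating in $u$ gives $\int_R|f-c|\,dH\lesssim[R]\min(1,m/\rho)$. $\square$

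## 3. A pointwise bound

We first record two estimates for $\omega$. For all cubes $Q,R$ and every Carleson family $S$,
$$\omega(Q)\psi_Q\lesssim M^\#f,\qquad\sum_{Q\in S,\ Q\subseteq R}\omega(Q)[Q]\lesssim[R]\inf_RM^\#f.\tag{7}$$
The first follows from Chebyshev's inequality. For the second, fix $c$ and let $E_t=\{x\in R:|f-c|>t\}$. If $Q\subseteq R$ and $\omega(Q)>t$, then $H(E_t\cap Q)>s[Q]$. By (3) and Lemma 2(1), the sum of $[Q]$ over such $Q\in S$ is $\lesssim H(E_t)$. Integrate in $t$ and take the infimum over $c$.

The next result is a content version of Lerner's local oscillation formula [5].

**Proposition 5.** *Suppose that $\omega(Q)<\infty$ for all $Q$, and that $\omega(Q)=O(\ell(Q)^{-\eta})$ for large cubes $Q\ni0$, for some $\eta>0$. Then there are $c_f\in\mathbb R$ and $\Lambda(d,\beta)$-Carleson families $S_{\mathcal D}\subset\mathcal D$ such that the functions $A_{\mathcal D}=\sum_{Q\in S_{\mathcal D}}\omega(Q)1_Q$ satisfy*
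$$|f-c_f|\le2A_{\mathcal D}\quad H\text{-a.e.},\qquad M(f-c_f)\lesssim M^\#f+\sum_{\mathcal D}A_{\mathcal D}\quad\text{everywhere}.$$
*If $f$ vanishes at infinity, then $c_f=0$.*

*Proof.* **Centres.** For $P\in\mathcal D$, take admissible pairs $(\lambda_n,c_n)$ in the definition of $\omega(P)$, with $\lambda_n\to\omega(P)$. Two exceptional sets cannot cover $P$, so $(c_n)$ is bounded. Let $c_P$ be a limit point. By Lemma 2(3),
$$E_P=\{x\in P:|f-c_P|>\omega(P)\}\quad\text{satisfies}\quad H_{\mathcal D}(E_P)\le4^ds[P]\le2^{-\beta-2}[P].$$

Let $Q_n\in\mathcal D$ be the cube of side $2^n$ containing $0$. The sets $E_{Q_n}$ and $E_{Q_{n+1}}$ do not cover $Q_n$, so $|c_{Q_n}-c_{Q_{n+1}}|\le\omega(Q_n)+\omega(Q_{n+1})$. Hence $c_f=\lim c_{Q_n}$ exists.

In every lattice, $Q_n$ contains $2^n[-\frac13,\frac13)^d$, which has content $(2/3)^\beta[Q_n]$. The same argument therefore shows that $c_f$ does not depend on $\mathcal D$. Since $H(Q_n\setminus E_{Q_n})\ge\frac34[Q_n]$, we have $c_f=0$ if $f$ vanishes at infinity. Subtracting a constant, assume from now on that $c_f=0$.

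**Stopping.** For $Q\in\mathcal D$ put
$$q(Q)=\inf\{t\ge0:H_{\mathcal D}(Q\cap\{|f|>t\})\le[Q]/2\}.$$
Then $|q(P)-|c_P||\le\omega(P)$, so $q(Q_n)\to0$. Moreover,
$$Q\subseteq P,\quad H_{\mathcal D}(E_P\cap Q)\le[Q]/2\quad\Longrightarrow\quad q(Q)\le|c_P|+\omega(P)\le q(P)+2\omega(P).\tag{8}$$

Let $\mathcal F(P)$ be the family given by Lemma 2(2) for $E_P$ and $\kappa=2^{-\beta-1}$. It is $1$-Carleson and has total cost at most $[P]/2$. Also, (8) applies to every $Q\subseteq P$ not strictly inside one of its members.

Starting from a cube $P_0$ and iterating $P\mapsto\mathcal F(P)$ gives a family $S(P_0)\ni P_0$. Each of its cubes $P$, together with its descendants, has total cost at most $2[P]$. If $R\subset P_0$ is not in $S(P_0)$, the maximal cubes of $S(P_0)$ inside $R$ belong to a single $\mathcal F(P)$. Hence $S(P_0)$ is $2$-Carleson.

Let $S_{\mathcal D}$ consist of the cubes $Q_n$ with $n\ge1$ and of the families $S(P_0)$, where $P_0$ is either $Q_0$ or a child of some $Q_n$, $n\ge1$, other than $Q_{n-1}$. These cubes $P_0$ partition $\mathbb R^d$. Since $\sum_{m\le n}[Q_m]\lesssim[Q_n]$, the family $S_{\mathcal D}$ is Carleson.

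Inequality (8) also applies when $Q$ is a child of $P$. Chaining it and using $q(Q_n)\to0$ gives
$$q(Q)\le2\sum_{P\in S_{\mathcal D},\ P\supseteq Q}\omega(P)\le2\inf_QA_{\mathcal D}\qquad(Q\in\mathcal D).$$

**Conclusion.** Apply Lemma 2(1) with $\kappa=1/2$ to the sets $\{|f|>t\}$, $t$ rational. This shows that $|f(x)|\le\sup_{Q\ni x}q(Q)$ for $H$-a.e. $x$, and proves the first bound.

For the second, let $Q\in\mathcal D$, $c\in\mathbb R$ and $m=[Q]^{-1}\int_Q|f-c|\,dH_{\mathcal D}$. The set $Q\cap\{|f-c|\le3m\}$ has content at least $\frac23[Q]$, so $|c|\le q(Q)+3m$. Thus $[Q]^{-1}\int_Q|f|\,dH_{\mathcal D}\le q(Q)+4m$. Take the infimum over $c$ and the supremum over lattice cubes containing a given point. $\square$

## 4. Proof of Theorem B

Since $\omega(Q)\le\ell(Q)^{-\gamma/p}\|M^\#_{\rm loc}f\|$, Proposition 5 applies. Fix $\mathcal D$ and put
$$S(t)=\{Q\in S_{\mathcal D}:\omega(Q)>t\},\qquad g_n=\int_0^\infty1_{\{N_{S(t)}>n\}}\,dt .$$
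Then $A_{\mathcal D}=\sum_{n\ge0}g_n$ and $\{g_n>t\}\subset\{N_{S(t)}>n\}$. By (3) with exponent $\gamma$,
$$H^\gamma(\{g_n>t\})\lesssim2^{-cn}H^\gamma(\{M^\#_{\rm loc}f>t\}).$$
Let $r=2^{-c/(2p)}$ and $\varepsilon_n=(1-r)r^n$, so that $\sum\varepsilon_n=1$. Then
$$H^\gamma(\{A_{\mathcal D}>t\})\lesssim\sum_{n\ge0}2^{-cn}H^\gamma(\{M^\#_{\rm loc}f>\varepsilon_nt\}).$$
For either quasi-norm this yields
$$\|A_{\mathcal D}\|^p\lesssim(1-r)^{-p}\sum_n2^{-cn/2}\,\|M^\#_{\rm loc}f\|^p .$$
Now $(1-r)^{-1}\lesssim1+p$, and $H$-null sets are $H^\gamma$-null. Both inequalities follow from Proposition 5.

For optimality, use Lemma 4 with $G$ a subcube of the unit cube $Q$ and $[G]=\rho=e^{-p}$. Both left sides are at least $pe^{-\gamma/\beta}$. On the other hand $M^\#f\lesssim\psi_Q$, and $\|\psi_Q\|\lesssim1$ for $p\ge2d/\beta$.

If $\gamma<\beta$, take $E\subset Q$ with $H(E)=0<H^\gamma(E)$. Use Lemma 4 with $E\subset G\subset3Q$ and $H(G)\le\rho$. As $\rho\to0$ the left sides tend to infinity, while $M^\#f\lesssim\psi_Q\in L^p(H^\gamma)$ for $p\ge1$. $\square$

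## 5. The main embedding

From now on $p>1$, except in Section 8. For a measure $\sigma$, put $\mathcal M\sigma(x)=\sup_{Q\ni x}\sigma(Q)/[Q]$.

**Proposition 6.** *Assume* (i). *Let $\mathcal G$ be a finite Carleson family. For $Q\in\mathcal G$ let $\sigma_Q$ be a Borel measure on $Q$ of mass $b_Q\in(0,\infty)$, and put $\sigma=\sum\sigma_Q$. Then*
$$\sum_{Q\in\mathcal G}\Big(\frac{b_Q}{[Q]}\Big)^pT(Q)\lesssim\mathcal I\big((\mathcal M\sigma)^p\big).$$

Let $\ell_0$ be the smallest side length in $\mathcal G$. *Throughout this section, lattice cubes have side at least $\ell_0$.* Put $\theta=(p-1)/2$. For $R\in\mathcal D$ define
$$a(R)=\frac{\sigma(R)}{[R]},\qquad a^*(R)=\max_{m\ge0}a(R^{(m)}),\qquad F(R)=a(R)^\theta a^*(R)^{p-\theta}.$$
Set
$$\Phi=\sup_S\sum_{R\in S}F(R)\nu(R),$$
where $S$ runs over the finite $2$-Carleson families of all lattices.

We have $\Phi<\infty$. Indeed, all but finitely many lattice cubes with $\sigma(R)>0$ contain a fixed cube carrying $\sigma$. For these, $F(R)=(\sigma(\mathbb R^d)/[R])^p$, and (5) applies.

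**Lemma 7.** *Let $\mathcal Q$ be a finite $\Lambda$-Carleson family in some lattice. For $Q\in\mathcal Q$ let $\tau_Q$ be a measure on $Q$ of mass $m_Q\in(0,\infty)$. Suppose that*
$$\sum_{Q:\ 2^j\le m_Q<2^{j+1}}\tau_Q\le K\sigma\qquad\text{for every }j\in\mathbb Z.\tag{9}$$
*Then, whether or not* (i) *holds,*
$$\sum_{Q\in\mathcal Q}\Big(\frac{m_Q}{[Q]}\Big)^pT(Q)\le C(d,\beta,p,\Lambda,K)\,\Phi .$$

*Proof.* By (5), it suffices to fix a lattice $\mathcal D$ and bound
$$\sum_{R\in\mathcal D}\frac{Y(R)\nu(R)}{[R]^p},\qquad\text{where}\quad Y(R)=\sum_{Q\in\mathcal Q,\ Q\subseteq R}m_Q^p .$$

For $Q\in\mathcal Q$, choose $Q'\in\mathcal D$ of the same side length with $\tau_Q(Q')\ge2^{-d}m_Q$. For $R\in\mathcal D$, the inclusion $Q\subseteq R$ implies $Q'\subseteq R$, which in turn implies $Q\subseteq3R$. In particular, the family $\mathcal Q'$ of all the $Q'$ is Carleson.

Let $L\in\mathcal D$. By (9), the number of $Q$ with $Q'\subseteq L$ and $2^j\le m_Q<2^{j+1}$ is at most $K2^{d-j}\sigma(L)$. This number is zero when $2^j>K2^d\sigma(L)$. Since $p>1$, summing over $j$ gives
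$$\sum_{Q:\ Q'\subseteq L}m_Q^p\lesssim\sigma(L)^p.\tag{10}$$

Let $\mathcal P_k$ be the family of maximal cubes of $\mathcal D$ with $a>2^k$. They satisfy $a\le2^{k+\beta}$. The family $\mathcal P=\bigcup_k\mathcal P_k$ is Carleson, because
$$\sum_{P\in\mathcal P,\ P\subsetneq R}[P]\le\sum_{k:\ 2^k\ge a(R)}2^{-k}\sigma(R)\le2[R].$$
Hence $\mathcal L=\mathcal P\cup\mathcal Q'$ is Carleson.

Fix $R\in\mathcal D$, and choose $k$ with $2^{k-1}<a^*(R)\le2^k$. Each $Q'\subseteq R$ either has $a(Q')\le2^k$ or lies in a cube of $\mathcal P_k$, which is then contained in $R$. In both cases $Q'\subseteq L\subseteq R$ for some $L\in\mathcal L$ with $a(L)\le2^{\beta+1}a^*(R)$. For such $L$,
$$\sigma(L)^p\lesssim\sigma(R)^\theta\big(a^*(R)[L]\big)^{p-\theta}.$$
Together with (10), this gives
$$\frac{Y(R)}{[R]^p}\lesssim F(R)\sum_{L\in\mathcal L,\ L\subseteq R}\Big(\frac{[L]}{[R]}\Big)^{p-\theta}.$$

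Put $z(R)=F(R)\nu(R)/[R]$. Since $p-\theta-1=\theta$,
$$\sum_{R\in\mathcal D}\frac{Y(R)\nu(R)}{[R]^p}\lesssim\sum_{m\ge0}2^{-m\beta\theta}\sum_{L\in\mathcal L}[L]\,z(L^{(m)}).$$
Lemma 3, applied to finite subfamilies of $\mathcal L$, bounds each inner sum by $C\Phi$, uniformly in $m$. $\square$

*Proof of Proposition 6.* Write $J=\mathcal I((\mathcal M\sigma)^p)$. By Lemma 7 with $\tau_Q=\sigma_Q$ and $K=1$, it suffices to prove $\Phi\lesssim J$.

Let $S\subset\mathcal D$ be finite and $2$-Carleson. Discard the cubes with $\sigma(R)=0$, and fix an integer $n_0$ with $2^{n_0\beta}\ge8$. We split $\sum_SF(R)\nu(R)$ into three parts.

**Growing cubes.** Call $R$ *growing* if $a^*(R)\ge2a^*(R^{(n_0)})$. For such $R$,
$$F(R)\le a^*(R)^p\le2\big(a^*(R)^p-a^*(R^{(n_0)})^p\big).$$
These differences are nonnegative for all cubes, and they telescope along the cubes containing a given point. Hence $\sum_{\rm growing}F(R)1_R\le2n_0(\mathcal M\sigma)^p$. By (4), the growing cubes of $S$ contribute $\lesssim J$.

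Divide the other cubes of $S$ into the classes
$$S_i=\{R\in S\text{ not growing}:\ 2^{-i-1}<a(R)/a^*(R)\le2^{-i}\},\qquad i\ge0 .$$
We claim that, with $C_1$ independent of $i$ and $S$,
$$\sum_{R\in S_i}a(R)^pT(R)\le C_1\Phi.\tag{11}$$

Suppose that $R$ and $R^{(n)}$ both belong to $S_i$, with $n\ge n_0$ and $\sigma(R^{(n)})<2\sigma(R)$. Then $a(R^{(m)})\le a(R)/4$ for $n_0\le m\le n$. Consequently
$$a^*(R^{(n)})\le2^{i+1}a(R^{(n)})\le2^{i-1}a(R)\le a^*(R)/2 .$$
These two facts give $a^*(R^{(n_0)})\le a^*(R)/2$. So $R$ is growing, a contradiction.

It follows that the cubes of $S_i$ with $2^j\le\sigma(R)<2^{j+1}$ have overlap at most $n_0$. Lemma 7 with $\tau_R=\sigma|_R$ and $K=n_0$ now proves (11).

**Cubes with a large tail.** Call $R\in S_i$ *bad* if $\nu(R)\le\varepsilon2^{-ip}T(R)$. On $S_i$ we have $F(R)\le2^{(i+1)(p-\theta)}a(R)^p$. By (11), the bad cubes contribute at most
$$\varepsilon\,2^pC_1\sum_{i\ge0}2^{-i\theta}\,\Phi .$$
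Fix $\varepsilon=\varepsilon(d,\beta,p)>0$ so that this is at most $\Phi/2$.

**The remaining cubes.** Let $S_i'$ consist of the cubes of $S_i$ that are not bad. For $P\in S_i'$ put $N=\sum_{R\in S,\,R\subseteq P}1_R$. By (4), (2), (3) and (i),
$$\sum_{R\in S,\ R\subseteq P}\nu(R)\lesssim\sum_{n\ge0}\nu(\{N>n\})\lesssim\sum_{n\ge0}\min\big(\nu(P),2^{-c\delta n}T(P)\big)\lesssim(i+1)\nu(P).$$
The last step uses $T(P)<\varepsilon^{-1}2^{ip}\nu(P)$.

Let $\mathcal F_{i,k}$ be the maximal cubes among those $R\in S_i'$ with $2^k<a^*(R)\le2^{k+1}$. They are disjoint and lie in $\{\mathcal M\sigma>2^k\}$. Since $F\le2^{-i\theta}(a^*)^p$ on $S_i$, another use of (4) gives
$$\begin{aligned}\sum_{R\in S_i'}F(R)\nu(R)&\lesssim(i+1)2^{-i\theta}\sum_k2^{kp}\sum_{P\in\mathcal F_{i,k}}\nu(P)\\&\lesssim(i+1)2^{-i\theta}\,\mathcal I\Big(\sum_k2^{kp}1_{\{\mathcal M\sigma>2^k\}}\Big)\lesssim(i+1)2^{-i\theta}J .\end{aligned}$$
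This is summable in $i$.

Adding the three parts and taking the supremum over $S$ gives $\Phi\le CJ+\Phi/2$. Since $\Phi<\infty$, we obtain $\Phi\lesssim J$. $\square$

## 6. Theorem A: (i) implies (ii)

Let $\mathcal I((M^\#f)^p)<\infty$. By (7), $\omega(Q)^pT(Q)$ is bounded.

Fix a cube $E$ with $\nu(E)>0$. For large cubes $Q\ni0$, condition (i) applied to $E\subset3Q$ shows that $T(Q)/[Q]^\delta$ is bounded below. Hence Proposition 5 applies.

By (i) and (2), $H$-null sets do not affect $\mathcal I$. It therefore suffices to prove $\mathcal I(A_{\mathcal D}^p)\lesssim\mathcal I((M^\#f)^p)$ for each lattice.

Let $S^k=\{Q\in S_{\mathcal D}:2^{k-1}<\omega(Q)\le2^k\}$. Since $\omega$ tends to $0$ along ascending chains, each cube of $S^k$ lies in a maximal one. Let $\mathcal G^k$ be the family of these maximal cubes. We have
$$A_{\mathcal D}\le\sum_{n\ge0}h_n,\qquad h_n=\sum_k2^k1_{\{N_{S^k}>n\}},\qquad h_n^p\le2^p\sum_k2^{kp}1_{\{N_{S^k}>n\}} .$$
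By Hölder's inequality, $A_{\mathcal D}^p\lesssim\sum_n(n+1)^ph_n^p$. For $Q\in\mathcal G^k$, (3) and (i) give $\nu(Q\cap\{N_{S^k}>n\})\lesssim2^{-c\delta n}T(Q)$. By (2),
$$\mathcal I(A_{\mathcal D}^p)\lesssim\sum_k\sum_{Q\in\mathcal G^k}\omega(Q)^pT(Q).\tag{12}$$

Take a finite $\mathcal G\subset\bigcup_k\mathcal G^k$. For $Q\in\mathcal G$ let $d\sigma_Q=\omega(Q)\ell(Q)^{\beta-d}1_Q\,dx$, which has mass $\omega(Q)[Q]$. Put $\sigma=\sum\sigma_Q$. We claim that $\mathcal M\sigma\lesssim M^\#f$.

Let $R$ be a cube containing $x$, and consider the cubes $Q\in\mathcal G$ that meet $R$.

- Those with $\ell(Q)\le\ell(R)$ lie in $3R$. By (7), their total mass is $\lesssim[R]M^\#f(x)$.
- Those with $\ell(Q)>\ell(R)$ satisfy $\omega(Q)\lesssim M^\#f(x)$, again by (7). Such cubes from $\mathcal G^k$ are disjoint, and their measures have density at most $2^k\ell(R)^{\beta-d}$. They contribute at most $2^k[R]$ to $\sigma(R)$. The sum over $2^k\lesssim M^\#f(x)$ is $\lesssim[R]M^\#f(x)$.

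This proves the claim. Proposition 6 now bounds every finite partial sum in (12) by $C\,\mathcal I((M^\#f)^p)$, which proves (ii).

Clearly (ii) implies (iii).

## 7. Theorem A: (iii) implies (i)

As in the classical case [7, 9], we first obtain logarithmic decay and then improve it.

**Step 1: logarithmic decay.** If $E\subset Q$ and $H(E)\le\rho[Q]$ with $0<\rho\le1$, then
$$\nu(E)\lesssim\big(\log(e/\rho)\big)^{-p}\,T(Q).\tag{13}$$
This is trivial if $\rho\ge1/2$ or $E=\emptyset$. Otherwise, cover $E$ by a union of cubes $G\subset3Q$ with $H(G)\le2\rho[Q]$. The function of Lemma 4 satisfies $M^\#f\lesssim\min(1,M1_G/\rho)\lesssim\psi_Q$. So (iii) with $t=\frac12\log(1/\rho)$ gives (13). In particular, $H$-null sets are $\nu$-null.

**Step 2: small families have small tails.** We claim that there is $\rho_0\in(0,1)$ with the following property. If $P$ is a lattice cube and $\mathcal F$ is a $1$-Carleson family of its subcubes with $\sum_{\mathcal F}[Q]\le\rho_0[P]$, then
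$$\sum_{Q\in\mathcal F}T(Q)\le\tfrac12\,4^{-d}\,T(P).\tag{14}$$

We may take $\mathcal F$ finite. Suppose $\sum_{\mathcal F}[Q]\le\rho[P]$ with $\rho<1$. Put $z(R)=\nu(R)/[R]$ and $z_0=\rho^{-1/2}T(P)/[P]$. Expand each $T(Q)$ by (5), and sort the cubes $R\supseteq Q$ into three groups.

*Cubes with $\ell(R)>\ell(P)$.* For fixed $Q$ they form a chain in each lattice, and $\sum([P]/[R])^p1_R\lesssim\psi_P^p$. By (4), they contribute $\lesssim\sum_Q([Q]/[P])^pT(P)\le\rho T(P)$.

*Cubes with $\ell(R)\le\ell(P)$ and $z(R)\le z_0$.* Since $p>1$, they contribute $\lesssim z_0\sum_Q[Q]\le\rho^{1/2}T(P)$.

*Cubes with $\ell(R)\le\ell(P)$ and $z(R)>z_0$.* Fix the lattice of $R$ and the ratio $\ell(R)/\ell(Q)=2^m$. By Lemma 3, the contribution is
$$\lesssim2^{-m\beta(p-1)}\sum_{R\in S}\nu(R),$$
where $S$ is a finite $2$-Carleson family of cubes in $3P$ with $z>z_0$. Applying (4) to the maximal cubes of $S$ gives
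$$H\Big(\bigcup S\Big)\lesssim\nu(3P)/z_0\lesssim\rho^{1/2}[P].$$
By (4), (2), (3) and (13),
$$\sum_{R\in S}\nu(R)\lesssim\sum_{n\ge0}\nu(\{N_S>n\})\lesssim\sum_{n\ge0}\big(n+\log(e/\rho)\big)^{-p}T(P)\lesssim\big(\log(e/\rho)\big)^{1-p}T(P).$$

Sum over $m$ and over the lattices. All three contributions are $o(1)\,T(P)$ as $\rho\to0$, uniformly in $P$ and $\mathcal F$. This proves (14).

**Step 3: iteration.** Let $\phi(t)\le1$ be the supremum of $\nu(E)/T(P)$ over all lattices $\mathcal D$ and all $E\subset P\in\mathcal D$ with $H_{\mathcal D}(E)\le t[P]$.

For $0<t<2^{-\beta}\rho_0$, apply Lemma 2(2) to such a set $E$ with $\kappa=t/\rho_0$. The resulting family $\mathcal F$ covers $E$ up to a $\nu$-null set and satisfies (14). Hence
$$\nu(E)\le4^d\sum_{Q\in\mathcal F}\nu(E\cap Q)\le4^d\phi(2^\beta t/\rho_0)\sum_{Q\in\mathcal F}T(Q)\le\tfrac12\phi(2^\beta t/\rho_0)\,T(P).$$
Thus $\phi(t)\le\frac12\phi(2^\beta t/\rho_0)$, and so $\phi(t)\lesssim t^\delta$ for some $\delta>0$. Every cube lies in a lattice cube of comparable size, so (i) follows.

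## 8. Failure at $p=1$

Let $d=\beta=p=1$, so that $H$ is Lebesgue outer measure. For $n\ge1$ put $r_n=2^{-2^n}$. Let $G_n$ be the set of $x\in[2n,2n+1)$ for which the fractional part of $x/r_n$ is less than $4^{-n}$. Define
$$u=\sum_{n\ge1}2^n1_{G_n},\qquad w_0(x)=(1+|x|)^{-1/4},\qquad w=(1+u)w_0,\qquad d\mu=w\,dx .$$
Since $\int_k^{k+1}u^2\le1$ for all integers $k$, we have $T(Q)<\infty$.

**Condition (i) holds.** By the Cauchy–Schwarz inequality, (i) with $\delta=1/2$ follows from
$$\Big(\frac1{|Q|}\int_Qw^2\Big)^{1/2}\lesssim\frac{T(Q)}{|Q|}.\tag{15}$$
For $|Q|\ge1$ we have $\int_Qw^2\lesssim\int_{3Q}w_0^2$. Since $w_0$ satisfies the reverse Hölder inequality with exponent $2$, this gives (15).

For $|Q|<1$ we have $T(Q)\gtrsim|Q|\log(e/|Q|)\sup_Qw_0$, and $Q$ meets at most one $G_n$. If $|Q|\ge r_n$, the mean of $u^2$ over $Q$ is at most $3$. If $|Q|<r_n$, then $u\le2^n\le\log_2(1/|Q|)$ on $Q$. In either case (15) follows.

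**Condition (iii) fails.** We have $\mu(G_n)\approx n^{-1/4}2^{-n}$, whereas
$$\int_{\mathbb R\setminus G_n}M1_{G_n}\,d\mu\lesssim n4^{-n}.$$
To see the latter, use $w\le1$ and (6) on $[2n-1,2n+2)\setminus G_n$, and use $M1_{G_n}(x)\lesssim4^{-n}/(1+|x-2n|)$ outside that interval.

By Lemma 4 with $G=G_n$, condition (iii) would give
$$\log(1/\rho)\,\mu(G_n)\lesssim\mu(G_n)+\rho^{-1}n4^{-n}.$$
Dividing by $\mu(G_n)$ and letting first $n\to\infty$ and then $\rho\to0$ gives a contradiction. This completes the proof of Theorem A. $\square$
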